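\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\theclaim)\ \itshape}{\par\medskip}
\newenvironment{proofclaim}{\noindent\ignorespaces}{This proves~(\theclaim).\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\Cl}{\mathcal C_{\ell}}

\begin{document}

\title{Recognizing $\beta$-perfect graphs is hard,\\ even when all holes have the same length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that recognizing $\beta$-perfect graphs is coNP-complete. For every odd $\ell\geq 5$, this remains true for graphs whose holes all have length~$\ell$. We also prove that every $\beta$-perfect graph is an induced subgraph of a minimal $\beta$-imperfect graph.
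\end{abstract}

\section{Introduction}

For a graph $G$, let $\beta(G)$ be the maximum of $\delta(H)+1$ over all induced subgraphs $H$ of $G$. Greedy coloring shows that $\chi(G)\leq \beta(G)$. The graph $G$ is \emph{$\beta$-perfect} if $\chi(H)=\beta(H)$ for all its induced subgraphs $H$. This class was introduced by Markossian, Gasparian and Reed~\cite{MGR} as a counterpart of perfect graphs. Its members have no even hole, and it is one of the motivations for the study of even-hole-free graphs, see~\cite{survey}. Perfect graphs have a simple list of minimal forbidden induced subgraphs~\cite{SPGT} and are recognizable in polynomial time~\cite{Berge}. For $\beta$-perfect graphs, both the characterization and the complexity of recognition have remained open, see~\cite{AIM,HV}.

In~\cite{MGR}, \cite{dFV} and~\cite{KT}, several classes of even-hole-free graphs are shown to be $\beta$-perfect. In~\cite{KMV}, this is proved for all (even hole, diamond)-free graphs. The work closest to ours is that of Horsfield and Vu\v skovi\'c~\cite{HV}. They characterize the $\beta$-perfect hyperholes (see Section~\ref{sec:holes} for the definition) and recognize them in linear time.

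In~\cite{HPRSTV} and~\cite{Cook}, the class $\Cl$ of graphs whose holes all have length $\ell$ is described for every $\ell\geq 7$. The idea of this description is that such graphs are obtained from a few sparse patterns by blowing vertices up into cliques, adding universal vertices and gluing along cliques. Our constructions use operations of the same kinds. These operations allow degrees and chromatic numbers to be tuned while all holes keep the same length.

We first prove that recognizing $\beta$-perfect graphs is coNP-complete, even within $\Cl$ for any odd $\ell\geq 5$. This is Theorem~\ref{th:hard}. So, unless $\mathrm{NP}=\mathrm{coNP}$, no characterization of the class yields certificates of membership that can be checked in polynomial time. We then prove that the proper induced subgraphs of minimal $\beta$-imperfect graphs are exactly the $\beta$-perfect graphs. In this sense, the list of minimal forbidden induced subgraphs is as rich as the class itself. This is Theorem~\ref{th:minimal}. Finally, we observe in Theorem~\ref{th:bounded} that known results give a polynomial time algorithm when the clique number is bounded.

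A graph fails to be $\beta$-perfect when it contains a $k$-colorable graph of minimum degree at least $k$, for some $k$. The difficulty in a reduction is that $k$ is not prescribed, and a gadget meant for a large $k$ tends to contain such a subgraph for a small~$k$. The gadgets of Section~\ref{sec:anchors}, which we call anchors, fix the value of $k$. Once they are available, the reduction is a standard count of the edges of a clique.

\section{Definition and notation}

Graphs are finite, simple and non-null. A graph $G$ \emph{contains} $H$ if $H$ is an induced subgraph of $G$, and we do not distinguish an induced subgraph from its vertex-set. We write $\deg_G(v)$ for the degree of $v$ in $G$, $\delta(G)$ for the minimum degree and $\chi(G)$ for the chromatic number.

A \emph{hole} is an induced cycle on at least four vertices. A graph is \emph{chordal} if it has no hole. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. A vertex is \emph{simplicial} if its neighbors form a clique. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present.

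When $U$ is a set of new vertices, $G+U$ is the graph obtained from $G$ by adding $U$ as a clique complete to $V(G)$. The vertices of $U$ are then \emph{universal}.

A graph $G$ is obtained by \emph{gluing} two of its induced subgraphs $G_1$ and $G_2$ \emph{along a clique} $K$ if $V(G_1)\cup V(G_2)=V(G)$, $V(G_1)\cap V(G_2)=K$, and no edge joins $G_1\sm K$ to $G_2\sm K$. When $K=\{v\}$, we speak of gluing \emph{at $v$}.

\section{Some classes of graphs}

\subsection{Graphs whose holes have the same length}
\label{sec:holes}

The following theorem describes $\Cl$ for odd $\ell\geq 7$. No proof below depends on it, so we refer to~\cite{HPRSTV} for the definitions of rings, templates and proper blowups.

\begin{theorem}[\cite{HPRSTV}]
  \label{th:struct}
  Let $\ell\geq 7$ be odd. Every graph in $\Cl$ has a universal vertex, has a clique cutset, is a ring of length $\ell$, or is a proper blowup of a twinless odd $\frac{\ell-1}{2}$-template.
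\end{theorem}

We need only the simplest blowups. A \emph{full blowup} of a graph $F$ is obtained by replacing every vertex $v$ by a non-empty clique $K_v$, so that $K_u$ is complete to $K_v$ if $uv\in E(F)$, and there is no edge between them otherwise. A \emph{chain} is a full blowup of a path, and a \emph{hyperhole of length $\ell$} is a full blowup of a hole of length $\ell$. We describe both by listing their cliques in order. Hyperholes are particular rings, see~\cite{BPV}.

The next lemma is well known. The argument for its last item is the one applied to rings and blowups in~\cite{HPRSTV}.

\begin{lemma}
  \label{l:operations}
  The following hold.
  \begin{enumerate}
  \item Every hole of $G+U$ is a hole of $G$, and $\chi(G+U)=\chi(G)+|U|$.
  \item If $G$ is obtained by gluing $G_1$ and $G_2$ along a clique, then every hole of $G$ is in $G_1$ or in $G_2$, and $\chi(G)=\max\{\chi(G_1),\chi(G_2)\}$.
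  \item A chain is chordal, and its chromatic number is the largest size of the union of two consecutive cliques (if it has at least two cliques).
  \item Every hole of a hyperhole has exactly one vertex in each of its cliques. In particular, a hyperhole of length $\ell$ is in $\Cl$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A hole has no universal vertex and no clique cutset. The colors on $U$ appear nowhere else, and colorings of $G_1$ and $G_2$ can be permuted to agree on their common clique. This gives the first two items. The third follows from the second, since a chain is obtained by gluing the unions of consecutive cliques. For the last, two vertices of the same clique have the same closed neighborhood, which never happens in a hole. So a hole of the hyperhole is isomorphic to an induced subgraph of the cycle that was blown up, and hence to the whole cycle.
\end{proof}

\subsection{$\beta$-perfect graphs}

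An \emph{obstruction} is a graph $H$ such that $\delta(H)\geq \chi(H)$. For instance, even holes are obstructions. A graph is \emph{minimal $\beta$-imperfect} if it is not $\beta$-perfect but all its proper induced subgraphs are.

\begin{lemma}
  \label{l:obstruction}
  A graph is $\beta$-perfect if and only if it contains no obstruction. Moreover, if $F$ is $\beta$-perfect, then so is $F+\{u\}$.
\end{lemma}

\begin{proof}
  An obstruction $H$ satisfies $\beta(H)\geq\delta(H)+1>\chi(H)$. Conversely, if $\chi(G)<\beta(G)$, then $G$ contains a graph $H$ with $\delta(H)=\beta(G)-1\geq\chi(G)\geq\chi(H)$. This proves the first statement. If $H$ is an obstruction with a universal vertex $u$, then $H\sm u$ is an obstruction, because deleting $u$ lowers the chromatic number and all remaining degrees by one. The second statement follows.
\end{proof}

\begin{theorem}[\cite{Dirac}]
  \label{th:dirac}
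  Every chordal graph is complete or has two non-adjacent simplicial vertices.
\end{theorem}

\begin{lemma}
  \label{l:hole}
  A simplicial vertex of a graph $H$ has degree less than $\chi(H)$. If $H$ has at least two vertices, and at most one of them has degree less than $\chi(H)$, then $H$ has a hole. In particular, every obstruction has a hole.
\end{lemma}

\begin{proof}
  A simplicial vertex and its neighbors form a clique, which has size at most $\chi(H)$. By Theorem~\ref{th:dirac}, a chordal graph on at least two vertices has two simplicial vertices.
\end{proof}

\section{Anchors}
\label{sec:anchors}

In this section, $\ell\geq 5$ is a fixed odd integer. We construct graphs of $\Cl$ that behave like minimal $\beta$-imperfect graphs, except that one vertex has too few neighbors.

\subsection{Cores and anchors}

A \emph{rooted graph} is a pair $(A,r)$ where $A$ is a graph and $r$ is a vertex of $A$, called the \emph{root}. A \emph{core} of $(A,r)$ is an induced subgraph $H$ of $A$ such that $H\sm r$ is non-empty and
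$$\deg_H(v)\geq\chi(H)\quad\text{for every vertex $v$ of $H\sm r$.}$$
A core may or may not contain $r$. It has at least two vertices, so by Lemma~\ref{l:hole} it has a hole. When $A\in\Cl$, every core therefore has chromatic number at least~3.

For integers $1\leq d<k$, a \emph{$(k,d)$-anchor} is a rooted graph $(A,r)$ such that:
\begin{enumerate}
\item $A\in\Cl$, $\chi(A)=k$ and $\deg_A(r)=d$;
\item $A$ is a core of $(A,r)$, that is, every vertex of $A\sm r$ has degree at least $k$;
\item $(A,r)$ has no other core.
\end{enumerate}
Note that $A$ then has at least $k+1$ vertices.

Suppose that a graph $G$ contains an anchor $(A,r)$, and let $U$ be a clique of $G\sm A$. We say that $A$ \emph{hangs under $U$} if $U$ is complete to $A$, and all neighbors of vertices of $A\sm r$ are in $A\cup U$. The root may have other neighbors. In particular, an anchor that is glued at its root hangs under the empty clique.

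\begin{lemma}
  \label{l:hang}
  Let $(A,r)$ be a $(k,d)$-anchor that hangs under $U$ in a graph $G$. Let $H$ be an induced subgraph of $G$ that meets $A\sm r$. Suppose that every vertex of $H\cap(A\sm r)$ has degree at least $\chi(H)$ in $H$. Then:
  \begin{enumerate}
  \item $H$ contains $A$;
  \item $\chi(H)\geq k+|U\cap H|$;
  \item $r$ has at most $\chi(H)-(k-d)$ neighbors in $H\cap(A\cup U)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Set $H'=H\cap A$ and $q=|U\cap H|$. Since $U$ is a clique complete to $A$, we have $\chi(H)\geq\chi(H')+q$. So every vertex $v$ of $H'\sm r$ satisfies
  $$\deg_{H'}(v)=\deg_H(v)-q\geq\chi(H)-q\geq\chi(H').$$
  Hence $H'$ is a core of $(A,r)$, and $H'=A$. It follows that $\chi(H)\geq k+q$. The number of neighbors of $r$ in $H\cap(A\cup U)$ is $d+q\leq\chi(H)-(k-d)$.
\end{proof}

The last conclusion is what makes anchors useful. Whatever the value of $\chi(H)$, the root needs $k-d$ more neighbors to reach degree $\chi(H)$.

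\subsection{A first anchor}

\begin{lemma}
  \label{l:base}
  There exists a $(3,2)$-anchor.
\end{lemma}

\begin{proof}
  Write $\ell=2h+3$, so $h\geq 1$. Consider the hyperhole of length $\ell$ with cliques
  $$\{u\},\ \{s_0\},\ B_1,\ \{s_1\},\ \dots,\ B_h,\ \{s_h\},\ \{v\},$$
  where every $B_i$ has size~2. Let $A$ be obtained by adding a vertex $r$ adjacent to $u$ and $v$ only. By Lemma~\ref{l:operations}, $A\in\Cl$. Give color~1 to $r$ and to all the $s_i$'s, color~2 to $u$, color~3 to $v$, and colors 2 and~3 to the two vertices of each $B_i$. This shows that $\chi(A)=3$. All vertices except $r$ have degree at least~3.

  Let $H$ be a core of $(A,r)$. It has a hole, so $\chi(H)=3$ and $H$ meets every clique of the hyperhole. The vertex $u$ and the vertices of the $B_i$'s have degree exactly~3 in $A$. So when one of them is in $H$, all its neighbors are. Hence $H=A$.
\end{proof}

\subsection{Changing the degree of the root}

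\begin{lemma}
  \label{l:root}
  Let $(A_0,r_0)$ be a $(k,d_0)$-anchor and let $1\leq d<k$. Then there exists a $(k,d)$-anchor on $|V(A_0)|+2k+1$ vertices.
\end{lemma}

\begin{proof}
  Let $A$ be obtained by gluing at $r_0$ the graph $A_0$ and the chain with cliques
  $$\{r_0\},\ X,\ \{s\},\ Y,\ Z,\ \{r\},\qquad\text{where } |X|=k-1,\ |Y|=k-d,\ |Z|=d.$$
  By Lemma~\ref{l:operations}, $\chi(A)=k$ and every hole of $A$ is in $A_0$. The root $r$ has degree $d$. Every vertex of $X\cup Y\cup Z$ has degree exactly $k$, and all other vertices of $A\sm r$ have degree at least $k$.

  Let $H$ be a core of $(A,r)$. It has a hole, so it meets $A_0\sm r_0$. By Lemma~\ref{l:hang}, $H$ contains $A_0$ and $\chi(H)=k$. Hence, when a vertex of $X\cup Y\cup Z$ is in $H$, all its neighbors are. Since $d_0<k$, the vertex $r_0$ has a neighbor in $X\cap H$, so $X\cup\{s\}\subseteq H$. Since $|X|<k$, the vertex $s$ has a neighbor in $Y\cap H$, so $Y\cup Z\subseteq H$, and then $r\in H$. Hence $H=A$.
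\end{proof}

\subsection{Adding one color}

Adding a universal vertex $y$ to an anchor raises its chromatic number, but does not give an anchor, because a core may avoid $y$. The next construction puts $y$ on a hyperhole that every core has to follow all the way around. By Lemmas~\ref{l:base} and~\ref{l:root}, we may fix a $(3,1)$-anchor. Let $n_0$ be its number of vertices.

\begin{lemma}
  \label{l:step}
  Let $k\geq 3$ and let $(A_0,z)$ be a $(k,k-2)$-anchor. Then there exists a $(k+1,1)$-anchor on $|V(A_0)|+k+4+(\ell-5)(n_0+k-2)$ vertices.
\end{lemma}

\begin{proof}
  Set $j=\ell-5$. Let $R$ be the hyperhole of length $\ell$ with cliques
  $$\{y\},\ \{z\},\ X,\ Y,\ \{p\},\ \{w_1\},\ \dots,\ \{w_j\},\qquad\text{where } |X|=2,\ |Y|=k-1.$$
  When $j=0$, there is no vertex $w_i$, and $p$ is adjacent to $y$. We build $A$ from $R$ as follows, see Figure~\ref{f:step}.
  \begin{itemize}
  \item Glue $A_0+\{y\}$ along the clique $\{y,z\}$.
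  \item For $i=1,\dots,j$, take a copy $(A_i,w_i)$ of the fixed $(3,1)$-anchor and a set $U_i$ of $k-2$ new vertices, and glue $A_i+U_i$ at $w_i$.
  \item Add a vertex $r$ whose only neighbor is $p$.
  \end{itemize}
  So $A_0$ hangs under $\{y\}$, and $A_i$ hangs under $U_i$ for $i\geq 1$. The number of vertices is as stated.

  \begin{figure}[ht]
    \begin{center}
      \begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},
        b/.style={draw,rounded corners,inner sep=5pt}]
        \node[v,label=above:$z$] (z) at (0,1.6) {};
        \node[v,label=below:$y$] (y) at (0,0) {};
        \node[b] (X) at (2,1.6) {$X$};
        \node[b] (Y) at (4,1.6) {$Y$};
        \node[v,label=above:$p$] (p) at (6,1.6) {};
        \node[v,label=above:$r$] (r) at (7.5,1.6) {};
        \node[v,label=right:$w_1$] (w1) at (6,0) {};
        \node[v,label=above:$w_2$] (w2) at (2.6,0) {};
        \node[b] (A0) at (-2.2,0.8) {$A_0\sm z$};
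        \node[b] (A1) at (6,-1.3) {$(A_1\sm w_1)\cup U_1$};
        \node[b] (A2) at (2.6,-1.3) {$(A_2\sm w_2)\cup U_2$};
        \draw[thick] (y)--(z) (z)--(X) (X)--(Y) (Y)--(p) (p)--(w1)
                     (w1)--(w2) (w2)--(y) (p)--(r) (y)--(A0);
        \draw[dashed] (z)--(A0) (w1)--(A1) (w2)--(A2);
      \end{tikzpicture}
    \end{center}
    \caption{The graph $A$ when $\ell=7$. A solid line joins two sets that are complete to each other. A dashed line stands for some of the edges.\label{f:step}}
  \end{figure}

  \begin{claim}
    \label{c:color}
    Every hole of $A$ is in one of $R,A_0,\dots,A_j$. Moreover, $A\in\Cl$ and $\chi(A)=k+1$.
  \end{claim}

  \begin{proofclaim}
    The graph $R\sm y$ is a chain of chromatic number $k+1$, and $y$ has two neighbors in $R$. So $\chi(R)=k+1$. The graphs $A_0+\{y\}$ and $A_i+U_i$ also have chromatic number $k+1$. The rest follows from Lemma~\ref{l:operations}.
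  \end{proofclaim}

  \begin{claim}
    \label{c:degrees}
    Every vertex of $A\sm r$ has degree at least $k+1$, with equality for the vertices of $X\cup\{w_1,\dots,w_j\}$.
  \end{claim}

  \begin{proofclaim}
    The degree of $z$ is $(k-2)+1+2$. That of a vertex of $X$ is $1+1+(k-1)$, and that of a vertex of $Y$ is $2+(k-2)+1$. The degree of $p$ is $(k-1)+2$, and that of $w_i$ is $1+(k-2)+2$. All these equal $k+1$. Vertices of $A_0\sm z$ have degree at least $k+1$ because of $y$, and so does $y$ because $|V(A_0)|\geq k+1$. For $i\geq 1$, vertices of $A_i\sm w_i$ have degree at least $3+(k-2)$, and vertices of $U_i$ have degree at least $4+(k-3)$.
  \end{proofclaim}

  It remains to prove that $A$ is the only core of $(A,r)$. Let $H$ be a core and set $c=\chi(H)$. Recall that $H$ has a hole and $c\geq 3$.

  \begin{claim}
    \label{c:propagate}
    If $w_i\in H$, then both neighbors of $w_i$ in $R$ are in $H$.
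  \end{claim}

  \begin{proofclaim}
    It is enough to show that $w_i$ has at most $c-2$ neighbors in $H\cap(A_i\cup U_i)$. If $H$ meets $A_i\sm w_i$, this follows from Lemma~\ref{l:hang}. Otherwise, a vertex of $U_i\cap H$ would be simplicial in $H$, contrary to Lemma~\ref{l:hole}. So $U_i\cap H$ is empty, and $w_i$ has no neighbor in $H\cap(A_i\cup U_i)$.
  \end{proofclaim}

  \begin{claim}
    \label{c:meets}
    $H$ meets $A_0\sm z$.
  \end{claim}

  \begin{proofclaim}
    Suppose not. Then $y$ has at most two neighbors in $H$, so $y\notin H$. By~\eqref{c:propagate}, applied to $w_j,\dots,w_1$ in this order, no $w_i$ is in $H$. By Lemma~\ref{l:hang}, $H$ is then disjoint from $A_1,\dots,A_j$. Since every hole of $R$ goes through $y$, it follows from~\eqref{c:color} that $H$ has no hole, a contradiction.
  \end{proofclaim}

  By~\eqref{c:meets} and Lemma~\ref{l:hang}, $H$ contains $A_0$, and $z$ has at most $c-2$ neighbors in $H\cap(A_0\cup\{y\})$. The only other neighbors of $z$ are the two vertices of $X$, so $X\subseteq H$.

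  \begin{claim}
    \label{c:around}
    The vertices $p$, $r$, $w_1,\dots,w_j$ and $y$ are in $H$.
  \end{claim}

  \begin{proofclaim}
    Since $X\cup Y$ is a clique and $X\subseteq H$, we have $|Y\cap H|\leq c-2$. A vertex of $X$ has only two neighbors outside $Y$, so $Y\cap H$ is non-empty. A vertex of $Y\cap H$ has at most $c-1$ neighbors in the clique $X\cup(Y\cap H)$, so its remaining neighbor $p$ is in $H$. Now $p$ has at most $c-2$ neighbors in $Y\cap H$, so both its other neighbors are in $H$. These are $r$ and $w_1$, or $r$ and $y$ when $j=0$. By~\eqref{c:propagate}, the vertices $w_1,\dots,w_j$ and $y$ are all in $H$.
  \end{proofclaim}

  Since $H$ contains $A_0+\{y\}$, we have $c=k+1$. By~\eqref{c:degrees}, all neighbors of the vertices of $X\cup\{w_1,\dots,w_j\}$ are then in $H$. So $H$ contains $Y$, and for every $i\geq 1$ it contains $U_i$ and meets $A_i\sm w_i$. By Lemma~\ref{l:hang}, it contains $A_i$. Hence $H=A$.
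\end{proof}

\begin{lemma}
  \label{l:anchors}
  For all integers $k\geq 3$ and $1\leq d<k$, there exists a $(k,d)$-anchor on $O(k^2)$ vertices. It can be constructed in time polynomial in $k$.
\end{lemma}

\begin{proof}
  Start from the $(3,1)$-anchor. Given an $(i,1)$-anchor with $i\geq 3$, Lemma~\ref{l:root} gives an $(i,i-2)$-anchor, and Lemma~\ref{l:step} then gives an $(i+1,1)$-anchor. As $\ell$ is fixed, this adds $O(i)$ vertices. When a $(k,1)$-anchor is reached, apply Lemma~\ref{l:root} once more.
\end{proof}

\section{Proof of Theorem~\ref{th:hard}}

\begin{theorem}
  \label{th:hard}
  Deciding whether a graph is $\beta$-perfect is coNP-complete. For every odd $\ell\geq 5$, it remains coNP-complete when the input is restricted to $\Cl$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{l:obstruction}, a graph is not $\beta$-perfect if and only if it contains a graph $H$ that has a coloring with at most $\delta(H)$ colors. So the problem is in coNP.

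  Fix an odd $\ell\geq 5$. It is NP-complete to decide, given a graph $J$ and an integer $t$, whether $J$ has a clique of size $t$~\cite{Karp}. Let $J$ have $n$ vertices and $m$ edges. We may assume that $3\leq t\leq n$. Set
  $$a=\binom{t}{2}\qquad\text{and}\qquad k=n+m+a+t.$$
  Note that $k-t>3$ and $k>n+m$. By Lemma~\ref{l:anchors}, the following graph $G$ can be built in polynomial time.
  \begin{itemize}
  \item Take a $(k-t,\,n+m)$-anchor $(A,r)$. Set $Q=V(J)$ and start with $A+Q$. So $Q$ is a clique of $G$, whatever the edges of $J$ are.
  \item For every edge $e=uv$ of $J$, add a vertex $x_e$ adjacent to $r$, $u$ and $v$.
  \item For every edge $e$ of $J$, glue at $x_e$ a $(k,k-3)$-anchor $(A_e,x_e)$.
  \end{itemize}
  In $G$, the anchor $A$ hangs under $Q$, and every $A_e$ hangs under the empty clique. Adding $x_e$ amounts to gluing a complete graph along the clique $\{r,u,v\}$. So by Lemma~\ref{l:operations}, every hole of $G$ is in $A$ or in some $A_e$, and $G\in\Cl$. By Lemma~\ref{l:obstruction}, it is enough to prove that $G$ contains an obstruction if and only if $J$ has a clique of size $t$.

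  \begin{claim}
    If $J$ has a clique $T$ of size $t$, then $G$ contains an obstruction.
  \end{claim}

  \begin{proofclaim}
    Let $H$ be induced by $A$, $T$ and the $a$ anchors $A_e$ such that both ends of $e$ are in $T$. By Lemma~\ref{l:operations}, $\chi(H)=k$. In $H$, vertices of $A\sm r$ have degree at least $(k-t)+t$. Vertices of $T$ have degree at least $|V(A)|+t-1\geq k$. The degree of $r$ is $(n+m)+t+a=k$. Every $x_e$ in $H$ has degree $(k-3)+3$, and the other vertices of $A_e$ have degree at least $k$. So $\delta(H)\geq\chi(H)$.
  \end{proofclaim}

  Suppose conversely that $G$ contains an obstruction $H$. Set $c=\chi(H)$, and let $E'$ be the set of edges $e$ of $J$ such that $x_e\in H$.

  \begin{claim}
    \label{c:count}
    If $H$ meets $A\sm r$, then $c\geq k-t+|Q\cap H|$ and $|E'|\geq a$.
  \end{claim}

  \begin{proofclaim}
    The first inequality is given by Lemma~\ref{l:hang}. By the same lemma, $r\in H$, and since $(k-t)-(n+m)=a$, it has at most $c-a$ neighbors in $H\cap(A\cup Q)$. It has degree at least $c$ in $H$, and its other neighbors are the vertices $x_e$.
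  \end{proofclaim}

  \begin{claim}
    \label{c:level}
    We have $c=k$ and $r\in H$, and both ends of every edge of $E'$ are in $Q\cap H$.
  \end{claim}

  \begin{proofclaim}
    By Lemma~\ref{l:hole}, $H$ has a hole, so it meets $A\sm r$ or some $A_e\sm x_e$. In the first case, \eqref{c:count} gives $c\geq k-t$ and $E'\neq\varnothing$. In the second, Lemma~\ref{l:hang} gives $c\geq k$ and $e\in E'$. So in both cases $c>3$ and $E'\neq\varnothing$.

    Let $e=uv$ be any edge of $E'$. Since $x_e$ has only three neighbors outside $A_e$, the graph $H$ meets $A_e\sm x_e$. So $c\geq k$ by Lemma~\ref{l:hang}. But $x_e$ has degree exactly $k$ in $G$. Hence $c=k$, and all neighbors of $x_e$ are in $H$, among them $r$, $u$ and $v$.
  \end{proofclaim}

  The vertex $r$ has only $n+m<k$ neighbors outside $A$. So by~\eqref{c:level}, $H$ meets $A\sm r$. By~\eqref{c:count} and since $c=k$, we have $|Q\cap H|\leq t$ and $|E'|\geq\binom t2$. By~\eqref{c:level}, $Q\cap H$ is then a set of at most $t$ vertices that spans at least $\binom t2$ edges of $J$. So it is a clique of $J$ of size $t$.
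\end{proof}

When $\ell$ is even, a graph of $\Cl$ is $\beta$-perfect if and only if it is chordal, by Lemmas~\ref{l:obstruction} and~\ref{l:hole}. This can be tested in polynomial time. So the complexity of the problem in $\Cl$ is now determined for every $\ell\geq 4$.

The graph $G$ above is built from complete graphs and hyperholes by adding universal vertices and gluing along cliques. These hyperholes are themselves $\beta$-perfect. Indeed, each has a vertex of degree~2 that lies on all its holes, while an obstruction with an odd hole has minimum degree at least~3. Since universal vertices preserve $\beta$-perfection, the hardness comes from the gluing. We leave open whether $\beta$-perfection can be tested in polynomial time for the last two outcomes of Theorem~\ref{th:struct}.

\section{Proof of Theorem~\ref{th:minimal}}

\begin{theorem}
  \label{th:minimal}
  Let $\ell\geq 5$ be odd, let $F$ be a graph, and let $k\geq|V(F)|+2$. One can construct in time polynomial in $k$ a graph $G$ such that:
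  \begin{enumerate}
  \item $F$ is a proper induced subgraph of $G$, and $\chi(G)=k$;
  \item every hole of $G$ that is not a hole of $F$ has length $\ell$;
  \item $G$ is minimal $\beta$-imperfect if and only if $F$ is $\beta$-perfect.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $F'=F+\{u\}$. This graph is connected, its degrees are between 1 and $k-2$, and $\chi(F')\leq k$. At every vertex $v$ of $F'$, glue a $(k,\,k-\deg_{F'}(v))$-anchor $(A_v,v)$ given by Lemma~\ref{l:anchors}. Let $G$ be the resulting graph. The first two conclusions follow from Lemma~\ref{l:operations}. In $G$, the vertices of $F'$ have degree exactly $k$ and the others have degree at least $k$. So $G$ is an obstruction.

  If $G$ is minimal $\beta$-imperfect, then $F$ is $\beta$-perfect by definition. Suppose conversely that $F$ is $\beta$-perfect, and let $H$ be an obstruction contained in $G$. By Lemma~\ref{l:obstruction}, $H$ is not contained in $F'$, so it meets some $A_v\sm v$. By Lemma~\ref{l:hang}, $v\in H$ and $\chi(H)=k$. Hence, when a vertex of $F'$ is in $H$, all its neighbors are. Since $F'$ is connected, $H$ contains $F'$ and meets $A_x\sm x$ for every vertex $x$ of $F'$. By Lemma~\ref{l:hang}, $H=G$. So $G$ contains no obstruction other than itself, and is minimal $\beta$-imperfect.
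\end{proof}

\begin{corollary}
  A graph is $\beta$-perfect if and only if it is a proper induced subgraph of a minimal $\beta$-imperfect graph. For every odd $\ell\geq 5$, the class $\Cl$ contains minimal $\beta$-imperfect graphs of every chromatic number $k\geq 3$, and deciding whether a graph of $\Cl$ is minimal $\beta$-imperfect is coNP-hard.
\end{corollary}

\begin{proof}
  The first statement follows from Theorem~\ref{th:minimal}. For the second, apply it to the graph $F$ with one vertex, and then to the graphs built in the proof of Theorem~\ref{th:hard}.
\end{proof}

For example, when $\ell\geq 7$ is odd, every hole of an odd $\frac{\ell-1}{2}$-template has length $\ell$ and goes through a vertex of degree~2, see~\cite{HPRSTV}. So these templates are $\beta$-perfect, and each of them is contained in a minimal $\beta$-imperfect graph of $\Cl$.

\section{Graphs with no large clique}

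The graphs built for Theorem~\ref{th:hard} have large cliques. We show here that this cannot be avoided unless $\mathrm P=\mathrm{NP}$. We rely on the following results.

\begin{theorem}[\cite{CCKV}]
  \label{th:ehf}
  One can decide in polynomial time whether a graph has an even hole.
\end{theorem}

\begin{theorem}[\cite{CS}]
  \label{th:bisimplicial}
  Every even-hole-free graph has a vertex whose neighborhood is the union of two cliques.
\end{theorem}

\begin{theorem}[\cite{CGHLS}]
  \label{th:tw}
  For every integer $t\geq 1$, there exists $c_t$ such that every even-hole-free graph on $n$ vertices with no clique of size $t$ has treewidth at most $c_t\log n$.
\end{theorem}

\begin{theorem}
  \label{th:bounded}
  For every fixed $t$, one can decide in polynomial time whether a graph with no clique of size $t$ is $\beta$-perfect.
\end{theorem}

\begin{proof}
  Let $G$ be the input and let $n=|V(G)|$. If $G$ has an even hole, it is not $\beta$-perfect. So by Theorem~\ref{th:ehf}, we may assume that it has none. By Theorem~\ref{th:bisimplicial}, every induced subgraph of $G$ has minimum degree less than $2t$. It is therefore enough to decide, for each $k<2t$, whether some non-empty set $X$ induces a $k$-colorable graph of minimum degree at least $k$.

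  Given a graph of treewidth $w$, a nice tree decomposition of width $O(w)$ can be found in time $2^{O(w)}n^{O(1)}$, see~\cite[Chapter~7]{book}. By Theorem~\ref{th:tw}, we obtain one of width $O(\log n)$ in polynomial time, and we may assume that its root and leaves have empty bags.

  We apply dynamic programming. A state at a node specifies which vertices of the bag are in $X$. For each of these, it gives a color and a counter, equal to its number of neighbors among the forgotten vertices of $X$, capped at $k$. It also records whether some forgotten vertex is in $X$. When a vertex is introduced in $X$, its counter is~0 and its color must differ from those of its neighbors in the bag. When a vertex of $X$ is forgotten, we check that its counter plus its number of neighbors in the part of $X$ in the bag is at least $k$, and we increase the counters of these neighbors. At a join node, we combine states that agree on $X$ and on the colors, and add the counters. The answer is read at the root. Each node has $(k^2+k+1)^{O(\log n)}$ states, which is polynomial in $n$.
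\end{proof}

\end{document}
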